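# Relax, truncate, round: a short proof that quantum multi-prover proofs with limited entanglement lie in NEXP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Matsumoto proved that quantum multi-prover interactive proof systems recognize only languages in NEXP when the provers share polynomially many entangled qubits. The difficulty is that the provers' private memories are unbounded. We give a short proof that avoids constructing equivalent provers with small memory. Letting the provers apply arbitrary matrices of norm at most 1 does not help them. Such matrices can simply be truncated and rounded. The proof uses only elementary linear algebra and includes the precision analysis.

## 1. The theorem and earlier proofs

We use the model of Kobayashi and Matsumoto [KM]. A verifier exchanges polynomially many quantum messages with polynomially many provers. The verifier's circuits are generated from the input $x$ in polynomial time. They use a fixed finite gate set whose entries can be computed to $\ell$ bits in time $\mathrm{poly}(\ell)$.

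Each prover has a polynomial-size message register, which the verifier can also access, and any finite number of private qubits. A prover's move is an arbitrary unitary on its message register and private qubits. The first $e$ private qubits of all the provers start in a joint pure state of their choice. Every other qubit starts in $|0\rangle$. At the end, the verifier measures one output qubit and accepts on outcome 1.

**Theorem 1 ([KM]).** *Let $e$ be polynomially bounded and let $0\le b<a\le1$ be rational, all computable from $x$ in polynomial time. Suppose that some strategy is accepted with probability at least $a$ when $x\in L$, and every strategy is accepted with probability at most $b$ when $x\notin L$. Then $L\in\mathrm{NEXP}$.*

Taking $e$ to be a sufficiently large polynomial, $a=1$ and $b=1/2$ gives the main theorem of [KM], $\mathrm{QMIP}^{(\mathrm{l.e.})}\subseteq\mathrm{NEXP}$. Theorem 1 also covers their extension to two-sided error, and it allows an exponentially small gap.

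### Earlier proofs

The proofs I know first replace each prover by an equivalent physical prover with polynomially many private qubits. They then guess an approximate description of the new provers.

- Kobayashi and Matsumoto bound the growth of Schmidt rank using a three-party entanglement measure. They choose a small purification for each round and connect these purifications using the unitary equivalence of purifications. This takes an induction over rounds with four invariants, repeated for each prover.
- Vidick and Watrous [VW, §6.2.1] give a condensed account of the unentangled case. It follows the same plan of bounding the private register of each prover's isometry in each round.
- The memory bound also follows from the theory of quantum strategies, or combs, of Gutoski and Watrous [GW, Theorem 6] and Chiribella, D'Ariano and Perinotti [CDP]. One passes to the prover's Choi operator and applies a realization theorem to obtain a sequence of small isometries. Bisio et al. [BCDP] give these isometries explicitly, using square roots and inverses of Choi operators. The deduction is short once the realization theorem has been proved.

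### What is new

The contribution is a proof of Theorem 1 that omits this reconstruction. We allow the provers to use *contractions*, meaning matrices of operator norm at most 1. This one relaxation handles both memory and precision:

- A corner of a unitary matrix is a contraction. We can therefore truncate all moves of all provers at once, without changing any state of the run.
- A slightly shrunken contraction remains a contraction after rounding. The certificate therefore satisfies its constraints exactly.

No density matrices, purifications, Uhlmann's theorem, entanglement measures, Choi operators or gate-synthesis theorems are needed.

The ingredients have precedents. Counting product terms is the idea of the Yao–Kremer lemma in communication complexity [Y, Kr], and it also underlies the entanglement measure in [KM]. Compressing unitaries to the subspace reached from one vector is part of Choi's trick for free groups [C]; see also [FNT]. That a square contraction is an average of two unitaries is folklore. I have not seen them combined to prove Theorem 1.

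Sections 2–4 contain the whole proof. Section 5 recovers further results of [KM].

## 2. The protocol as a circuit with blanks

Fix $x$, and let $k$ be the number of provers. Let $W$ be the space of the verifier's qubits, the message qubits and the $ke$ initially shared qubits. Say there are $n\ge1$ of these in total. Let the *register* $P_i$ be the rest of prover $i$'s private space.

The protocol is a sequence of $T$ gates on $W\otimes P_1\otimes\cdots\otimes P_k$, applied to $\psi_0=|0\rangle\otimes\cdots\otimes|0\rangle$. The verifier's gates are *fixed*. The other gates are *blanks*, to be chosen by the provers:

- one initial gate on the $ke$ shared qubits, which prepares the shared state;
- for each move of prover $i$, one gate on its message qubits, its $e$ shared qubits and $P_i$.

We need only two properties of this circuit:

> The numbers $n,k,T$ are polynomial in $|x|$, and each gate touches at most one register $P_i$.

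A *filling* chooses the dimensions of the registers and, for each blank, a contraction on that blank's wires. Let $A_1,\dots,A_T$ be all the gates of the filled circuit, tensored with the identity on the other wires. Let $\Pi$ project onto output 1. The *run* and the *score* of the filling are
$$
\psi_t=A_t\psi_{t-1}\quad(1\le t\le T),\qquad \text{score}=\|\Pi\psi_T\|^2 .
$$

A filling by unitaries is just a strategy for the provers, and its score is the acceptance probability. (If $\dim P_i$ is not a power of two, pad it with unused dimensions.)

## 3. Relax and truncate

**Lemma 2 (relax).** *For every filling there is a filling by unitaries with at least the same score.*

*Proof.* Let $A$ be the contraction in one blank. Its singular values lie in $[0,1]$, so $A=X\,\mathrm{diag}(\cos\theta_j)\,Y$ with $X,Y$ unitary. Thus $A$ is the average of the two unitaries $X\,\mathrm{diag}(\exp(\pm\mathrm i\theta_j))\,Y$.

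The vector $\Pi\psi_T$ is linear in $A$. By the triangle inequality, one of the two unitaries can replace $A$ without decreasing $\|\Pi\psi_T\|$. Do this for each blank in turn. ∎

**Lemma 3 (truncate).** *For every filling there is a filling with the same score whose registers have dimension at most $D=2\cdot4^{nT}$.*

*Proof.* Each gate can be written as $\sum_{u,v\in\{0,1\}^n}|u\rangle\langle v|\otimes C_{uv}$, where $C_{uv}$ acts on at most one register. So it maps a product vector $w\otimes p_1\otimes\cdots\otimes p_k$ to a sum of $4^n$ product vectors. Hence $\psi_t$ is a sum of $4^{nt}$ product vectors, and writing out all of $\psi_0,\dots,\psi_T$ takes at most $D$ product vectors.

Let $S_i\subseteq P_i$ be the span of their $P_i$-factors, and let $E_i$ be the orthogonal projection onto $S_i$. Then $\dim S_i\le D$, $|0\rangle\in S_i$, and every $\psi_t$ lies in $W\otimes S_1\otimes\cdots\otimes S_k$.

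Replace each register $P_i$ by $S_i$. Replace each gate $A_t$ that touches $P_i$ by $E_iA_tE_i$, which is a contraction on $S_i$ and the same qubits of $W$. The run is unchanged, because
$$
E_iA_tE_i\,\psi_{t-1}=E_iA_t\psi_{t-1}=E_i\psi_t=\psi_t . \qquad ∎
$$

## 4. Round: proof of Theorem 1

Let $\varepsilon$ be the largest power of $1/2$ with $8T\varepsilon<a-b$, and put $\delta=\varepsilon/(2^nD)$. We use one standard estimate.

> $(*)$ If $A_t,B_t$ are contractions with $\|A_t-B_t\|\le2\varepsilon$ for all $t$, then the scores of the two circuits differ by less than $(a-b)/2$.

Indeed, exchanging the gates one at a time shows that the final vectors differ by at most $2T\varepsilon$. Both have norm at most 1, so the scores differ by at most $4T\varepsilon$.

**The algorithm.**

1. Guess register dimensions of at most $D$. For each blank, guess a matrix $B_t$ whose entries have real and imaginary parts in $\delta\mathbb Z\cap[-1,1]$. Reject unless every guess has $\|B_t\|<1$.
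2. For each fixed gate $G_t$, compute a matrix $B_t$ with dyadic real and imaginary parts that is within $\varepsilon$ of $(1-\varepsilon)G_t$ in norm. This is a contraction within $2\varepsilon$ of $G_t$.
3. Compute $\|\Pi B_T\cdots B_1\psi_0\|^2$ exactly. Accept if it exceeds $(a+b)/2$.

**Soundness.** Suppose the algorithm accepts. The guessed matrices form a filling. By $(*)$, its score with the true fixed gates exceeds $b$. By Lemma 2, some strategy is accepted with probability greater than $b$. So $x\in L$.

**Completeness.** Suppose $x\in L$. By Lemma 3, some filling with register dimensions at most $D$ has score at least $a$. Write its matrices using an orthonormal basis of each register that begins with $|0\rangle$.

For each blank $A_t$, obtain $B_t$ by rounding the entries of $(1-\varepsilon)A_t$ to the nearest grid points. The matrix has at most $2^nD$ rows and columns, and each entry moves by less than $\delta$. So the rounding error has norm less than $2^nD\delta=\varepsilon$. Therefore $\|B_t\|<1$ and $\|B_t-A_t\|<2\varepsilon$. By $(*)$, the algorithm accepts this guess.

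**Running time.** The whole space has dimension at most $2^nD^k=2^{O(knT)}$, and the entries of each $B_t$ have polynomially many bits. Step 3 consists of $T$ matrix–vector products and a sum of squares. By Sylvester's criterion, $\|B_t\|<1$ holds exactly when all leading principal minors of $I-B_t^*B_t$ are positive. Determinants can be computed exactly in time polynomial in the bit size of the matrix. The total time is therefore $2^{\mathrm{poly}(|x|)}$.

This proves Theorem 1. ∎

## 5. Further results of Kobayashi and Matsumoto

Nothing in this section is needed for Theorem 1.

### Unentangled provers and oracle circuits

The class $\mathrm{QMIP}^{(\mathrm{n.e.})}$ is the case $e=0$. The class $\mathrm{QOC}$ is the case of a single prover with no private qubits, who may apply a different unitary at each move. Both use $a=1$ and $b=1/2$.

**Corollary 4 ([KM]).** $\mathrm{QMIP}^{(\mathrm{n.e.})}=\mathrm{QOC}=\mathrm{NEXP}$.

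*Proof.* The proof above gives both upper bounds. For QOC, the blanks touch no register.

For the lower bounds we use, as [KM] do, the theorem of Feige and Lovász [FL]: every language in NEXP has a classical two-prover one-round proof system with completeness 1 and soundness error at most $1/2$.

The quantum verifier runs this protocol, keeping a private record of its coins and measuring the answers. Honest provers compute their classical answers reversibly. For arbitrary unentangled provers and fixed coins, the two answers are independent, and each has a distribution depending only on its own question. This is a randomized classical strategy, so soundness is preserved.

For QOC, ask the two questions in succession, swapping the whole message register into fresh private qubits after each answer. The prover retains nothing between moves, so the same analysis applies. ∎

### The exact memory bound

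The bound $D$ is cruder than the memory bound of [KM], and Lemma 3 produces contractions rather than unitaries. If small physical provers are wanted for their own sake, taking spans one move at a time recovers the exact bound.

**Proposition 5 ([KM]; see also [GW]).** *A prover with $r$ moves, $q$ message qubits and $e$ initially shared qubits can be replaced by one with $e+2rq$ private qubits, without changing the acceptance probability.*

*Proof.* Let $M$ be the message space. Write the $j$th move as $U_j=\sum_{u,v\in\{0,1\}^q}|u\rangle\langle v|\otimes C_{j,uv}$, where $C_{j,uv}$ acts on the prover's whole private space. Define
$$
S_0=\mathrm{span}\{|y\rangle|0\cdots0\rangle: y\in\{0,1\}^e\},\qquad S_j=\sum_{u,v}C_{j,uv}S_{j-1}.
$$
Then $\dim S_j\le2^{e+2jq}$ and $U_j(M\otimes S_{j-1})\subseteq M\otimes S_j$.

Let $R$ be the space of $e+2rq$ qubits. Choose isometries $J_j:S_j\to R$, with $J_0|y\rangle|0\cdots0\rangle=|y\rangle|0\cdots0\rangle$. The map
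$$
(I\otimes J_{j-1})z\longmapsto(I\otimes J_j)U_jz\qquad(z\in M\otimes S_{j-1})
$$
is an isometry between subspaces of $M\otimes R$. Extend it to a unitary and use that as the new $j$th move.

No other party touches this private space. By induction, whenever the prover has made $j$ moves, the new global state is $J_j$ applied to the old one. The acceptance probability is therefore unchanged. ∎
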